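\documentclass[12pt]{elsarticle}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\tr}{{\mathrm{Tr}}}
\newcommand{\C}{{\mathsf{C}}}
\newcommand{\D}{{\mathsf{D}}}
\newcommand{\bc}{{\mathbf{c}}}

\begin{document}

\begin{frontmatter}

\title{A short proof that two families of near MDS codes hold $t$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear code is near MDS if it and its dual each miss the Singleton bound by exactly one. Ding and Tang proved that the narrow-sense BCH code over $\gf(q)$ of length $q+1$ and designed distance $3$ is near MDS and holds $3$-designs when $q=3^s\geq 9$, and is near MDS and holds $2$-designs when $q=2^s\geq 16$ with $s$ even. This paper gives one short proof of both theorems, including the weight enumerators and all the design parameters. Both follow from a single criterion: three coordinates lie in the support of a codeword of weight $4$ unless they are the roots, one of them double, of a quartic with no quadratic term. The proof is self-contained and uses no determinant, no automorphism group and no form of the Assmus--Mattson theorem.
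\end{abstract}

\end{frontmatter}

\section{Introduction}

A \emph{$t$-$(v,k,\lambda)$ design} is a set of $k$-subsets of a $v$-set, called blocks, that covers each $t$-subset exactly $\lambda$ times. For $\lambda=1$ it is a \emph{Steiner system} $S(t,k,v)$. By double counting, the number of blocks through an $i$-subset with $i\leq t$ depends only on $i$. By inclusion--exclusion, all $t$-subsets are then disjoint from equally many blocks. So the complements of the blocks also form a $t$-design, and since it has the same number of blocks, its parameters are
\begin{equation}\label{eqn-compl}
t\text{-}\left(v,\ v-k,\ \lambda\binom{v-k}{t}\Big/\binom{k}{t}\right).
\end{equation}

For a linear code $\C$ over $\gf(q)$, we write $\C^\perp$ for the dual and $A_i^\perp$ for the number of codewords of weight $i$ in $\C^\perp$. The \emph{support} of a codeword is the set of coordinates where it is nonzero, and the other coordinates form its \emph{zero set}. When the supports of size $k$ form a design, the codewords of weight $k$ \emph{support} that design and the code \emph{holds} it. An $[n,k,n-k]$ code whose dual is an $[n,n-k,k]$ code is \emph{near MDS}.

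Ding and Tang \cite{DT} found the first infinite families of near MDS codes holding $t$-designs with $t\geq2$, one in characteristic $3$ and one in characteristic $2$. Their main results are Theorems \ref{thm-three} and \ref{thm-two} below. Their proof factors generalised Vandermonde determinants of orders $3$ and $4$, solves for the fourth point of a block, checks that the solution is admissible, and recovers a codeword from a singular matrix over $\gf(q^2)$. It then applies the theorem of Faldum and Willems on minimum weight codewords \cite{FW}, the weight formulas of Dodunekov and Landgev \cite{DL}, and the Assmus--Mattson theorem \cite{AM}.

The family in characteristic $3$ has since been placed in larger families. Liu, Ding, Mesnager, Tang and Tonchev \cite{LDMTT} use a $3$-transitive automorphism group. Wang, Tang and Ding \cite{WTD} and Xu, Wu, Lu and Cao \cite{XWLC} determine the possible numbers of roots of certain polynomials of degree $p^i+1$, where $p$ is the characteristic. The latter paper relies on Bluher's theorem \cite{Bluher} and, for weight $5$, on a generalised Assmus--Mattson theorem. Wei, Qiang and Hong \cite{WQH} reduce the determinant of order $4$ to a condition on a cross-ratio and descend from $\gf(q^2)$ to $\gf(q)$. These arguments produce $3$-designs, so they do not cover the family in characteristic $2$, whose blocks form only a $2$-design.

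This paper proves the two theorems together, starting from the definition of the code and using none of the results just mentioned. We never compute the fourth point of a block or solve for a codeword. A dimension count supplies a quartic that vanishes at three given coordinates, and the product of its roots shows that its fourth root is again a coordinate. The only thing that can go wrong is a double root, and one coefficient of the quartic tells when this happens (Lemma \ref{lem-key}).

Several ingredients are not new. The quartics $f_{a,b}$ below appear in \cite{DT}, where they serve to bound the minimum distance of the dual. The factorisation in the proof of Theorem \ref{thm-three} and the three exceptional points in the proof of Theorem \ref{thm-two} also occur there. Lemma \ref{lem-d} is a case of the Hartmann--Tzeng bound \cite{HT}. Lemmas \ref{lem-blocks} and \ref{lem-weights} are cases of standard facts on near MDS codes \cite{DL,FW}, and the double count in Lemma \ref{lem-weights} is that of MacWilliams \cite{MW}. Each of these lemmas is proved here in a few lines.

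\section{The BCH code and its dual}

Throughout, $q\geq 7$ is a prime power with $3\nmid q+1$, and $U$ is the group of $(q+1)$-th roots of unity in $\gf(q^2)$. Thus $u^q=u^{-1}$ for $u\in U$, and cubing is injective on $U$. A \emph{triple} is a $3$-subset of $U$.

Let $\beta$ generate $U$. The narrow-sense BCH code $\C=\C_{(q,q+1,3,1)}$ consists of the polynomials over $\gf(q)$ of degree at most $q$ that vanish at $\beta$ and $\beta^2$. Labelling the $i$-th coordinate by $\beta^i$, we have
\[
\C=\Big\{\bc\in\gf(q)^U:\ \sum_{u\in U}c_uu=\sum_{u\in U}c_uu^2=0\Big\}.
\]
The $q$-th powers of these two equations are $\sum c_uu^{-1}=\sum c_uu^{-2}=0$. So if $W$ is the $\gf(q^2)$-span of the polynomials $1,X,X^3,X^4$, then
\begin{equation}\label{eqn-check}
\sum_{u\in U}c_uu^{-2}g(u)=0\qquad\text{for all }\bc\in\C\text{ and }g\in W.
\end{equation}

Let $\tr$ be the trace from $\gf(q^2)$ to $\gf(q)$. A vector $\bc\in\gf(q)^U$ lies in $\C$ if and only if $\tr(a\sum c_uu+b\sum c_uu^2)=0$ for all $a,b\in\gf(q^2)$. Hence $\C^\perp$ consists of the vectors
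\[
\big(\tr(au+bu^2)\big)_{u\in U}=\big(u^{-2}f_{a,b}(u)\big)_{u\in U},
\qquad f_{a,b}=bX^4+aX^3+a^qX+b^q\in W.
\]
For $(a,b)\neq(0,0)$ such a vector has at most four zeros, and in particular is nonzero. Therefore $\dim\C^\perp=4$ and $\dim\C=q-3$.

\section{Small supports and the near MDS property}

\begin{lemma}\label{lem-d}
Every nonzero codeword of $\C$ has weight at least $4$.
\end{lemma}

\begin{proof}
Let $\bc\in\C$ vanish outside a triple $\{x,y,z\}$. The polynomial $(X-x)(X^3-y^3)$ lies in $W$ and vanishes at $x$ and $y$ but not at $z$. So \eqref{eqn-check} gives $c_z=0$, and by symmetry $\bc=\mathbf{0}$.
\end{proof}

From now on, a \emph{block} is the support of a codeword of weight $4$ in $\C$. For $S\subseteq U$, let $\D(S)$ be the space of codewords of $\C^\perp$ that vanish on $S$.

\begin{lemma}\label{lem-blocks}
Let $S\subseteq U$.
\begin{enumerate}
\item[(a)] If $|S|\leq3$, then $\dim\D(S)=4-|S|$.
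\item[(b)] If $|S|=4$, then $S$ is a block if and only if it is the zero set of a codeword of $\C^\perp$.
\item[(c)] If $|S|=5$, then $S$ contains at most one block, and $S$ is the support of a codeword of $\C$ if and only if it contains none. In particular, no triple lies in two blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\C(S)$ be the space of codewords of $\C$ that vanish outside $S$. The restriction map $\C^\perp\to\gf(q)^S$ has kernel $\D(S)$, and the orthogonal complement of its image is $\C(S)$. Thus
\[
\dim\D(S)=4-|S|+\dim\C(S).
\]
Nonzero codewords of $\C$ have weight at least four, and nonzero codewords of $\C^\perp$ have at most four zeros, so (a) and (b) follow. If $|S|=5$, then $\D(S)=0$ and $\dim\C(S)=1$. So $S$ contains exactly one nonempty support, which is either $S$ or a block. This gives (c).
\end{proof}

Call a triple \emph{uncovered} if it lies in no block, and let $E$ be the number of uncovered triples. This number determines the weight distribution of $\C^\perp$.

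\begin{lemma}\label{lem-weights}
Suppose that a block exists. Then $\C$ is a $[q+1,q-3,4]$ code and $\C^\perp$ is a $[q+1,4,q-3]$ code. For $0\leq j\leq4$ we have $A^\perp_{q+1-j}=(q-1)N_j$, where
\begin{gather*}
N_4=\frac{q(q^2-1)}{24}-\frac E4,\qquad N_3=E,\qquad N_2=\frac{q(q+1)(q+3)}{4}-\frac{3E}{2},\\
N_1=\frac{(q+1)(q^2-q+3)}{3}+E,\qquad N_0=\frac{3q(q^2-1)}{8}-\frac E4.
\end{gather*}
\end{lemma}

\begin{proof}
The minimum distances come from Lemmas \ref{lem-d} and \ref{lem-blocks}(b). Let $N_j$ count, up to scalars, the nonzero codewords of $\C^\perp$ with exactly $j$ zeros. By Lemma \ref{lem-blocks}(a) and (b), exactly one nonzero codeword up to scalars vanishes on a given triple, and it has no fourth zero precisely when the triple is uncovered. So $N_3=E$. Counting the pairs formed by a codeword and an $i$-subset of its zero set, we obtain from Lemma \ref{lem-blocks}(a) that
\[
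\sum_{j=i}^4\binom ji N_j=\binom{q+1}{i}\frac{q^{4-i}-1}{q-1}\qquad(0\leq i\leq3).
\]
The cases $i=3,2,1,0$ give $N_4,N_2,N_1,N_0$ in turn.
\end{proof}

\section{The two families of near MDS codes holding $t$-designs}

\subsection{A criterion for uncovered triples}

\begin{lemma}\label{lem-key}
A triple is uncovered if and only if its elements can be named $x,y,z$ so that $(X-x)^2(X-y)(X-z)\in W$, that is, so that
\begin{equation}\label{eqn-key}
x^2+2x(y+z)+yz=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be an uncovered triple. By Lemma \ref{lem-blocks}(a), some $f_{a,b}\neq0$ vanishes on $T$. Here $b\neq0$, since otherwise $f_{a,b}=X(aX^2+a^q)$ would have at most two nonzero roots. The product of the four roots of $f_{a,b}$ is $b^{q-1}\in U$, so the fourth root also lies in $U$. It must lie in $T$, for otherwise it would complete $T$ to a block by Lemma \ref{lem-blocks}(b). Naming this root $x$ and the other points of $T$ as $y,z$, we get $(X-x)^2(X-y)(X-z)=f_{a,b}/b\in W$.

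Conversely, let $g=(X-x)^2(X-y)(X-z)\in W$. For a codeword $\bc\in\C$ whose support is a block $\{x,y,z,w\}$, equation \eqref{eqn-check} would read $c_ww^{-2}g(w)=0$, although no factor is zero.
\end{proof}

\subsection{The designs}

It remains to read \eqref{eqn-key} in characteristics $3$ and $2$. In both theorems $3\nmid q+1$, so the lemmas apply.

\begin{theorem}[Ding and Tang \cite{DT}]\label{thm-three}
For $q=3^s$ and $s\geq2$, the codes $\C$ and $\C^\perp$ are near MDS with parameters $[q+1,q-3,4]$ and $[q+1,4,q-3]$, and the weight enumerator $\sum_iA_i^\perp Y^i$ of $\C^\perp$ is
\begin{multline*}
1+\frac{(q-1)^2q(q+1)}{24}Y^{q-3}+\frac{(q-1)q(q+1)(q+3)}{4}Y^{q-1}\\
+\frac{(q^2-1)(q^2-q+3)}{3}Y^{q}+\frac{3(q-1)^2q(q+1)}{8}Y^{q+1}.
\end{multline*}
The codes hold the following designs:
\begin{itemize}
\item a Steiner system $S(3,4,q+1)$, from weight $4$ in $\C$;
\item a $3$-$(q+1,\,q-3,\,(q-3)(q-4)(q-5)/24)$ design, from weight $q-3$ in $\C^\perp$;
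\item a $3$-$(q+1,\,5,\,(q-3)(q-7)/2)$ design, from weight $5$ in $\C$.
\end{itemize}
\end{theorem}

\begin{proof}
In characteristic $3$ the left side of \eqref{eqn-key} is $(x-y)(x-z)\neq0$. So every triple lies in a block, which is unique by Lemma \ref{lem-blocks}(c). This is the first design. The second is its complement, by Lemma \ref{lem-blocks}(b), and has the stated parameters by \eqref{eqn-compl}. Lemma \ref{lem-weights} with $E=0$ gives the parameters of the codes and the weight enumerator.

For the third design, by Lemma \ref{lem-blocks}(c) we must count the $5$-sets $T\cup\{u,u'\}$ that contain a given triple $T$ and no block. There are $q-3$ points $u\notin T$ for which $T\cup\{u\}$ is not a block. Given $u$, the point $u'$ must avoid the four points of $T\cup\{u\}$ and the points that complete its four triples to blocks. The latter lie outside $T\cup\{u\}$, and they are distinct because a $5$-set contains at most one block. This leaves $q-7$ choices for $u'$, and each $5$-set is counted twice.
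\end{proof}

\begin{theorem}[Ding and Tang \cite{DT}]\label{thm-two}
For $q=2^s$ and even $s\geq4$, the codes $\C$ and $\C^\perp$ are near MDS with parameters $[q+1,q-3,4]$ and $[q+1,4,q-3]$, and the weight enumerator of $\C^\perp$ is
\begin{multline*}
1+\frac{(q-4)q(q^2-1)}{24}Y^{q-3}+\frac{q(q^2-1)}{2}Y^{q-2}+\frac{q^2(q^2-1)}{4}Y^{q-1}\\
+\frac{(q^2-1)(2q^2+q+6)}{6}Y^{q}+\frac{(3q-4)q(q^2-1)}{8}Y^{q+1}.
\end{multline*}
The codes hold the following designs:
\begin{itemize}
\item a $2$-$(q+1,\,4,\,(q-4)/2)$ design, from weight $4$ in $\C$;
\item a $2$-$(q+1,\,q-3,\,(q-4)^2(q-3)/24)$ design, from weight $q-3$ in $\C^\perp$.
\end{itemize}
\end{theorem}

\begin{proof}
In characteristic $2$ equation \eqref{eqn-key} says $x^2=yz$, so the uncovered triples are the three-term geometric progressions in $U$. Squaring is bijective on $U$. Hence any pair of points can be written as $\{x,xr^2\}$ with $1\neq r\in U$, and the only points that can complete it to a progression are $xr^{-2}$, $xr$ and $xr^4$. These five points are distinct, since the differences between the exponents $-2,0,1,2,4$ all divide $12$, which is prime to $|U|$.

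Thus every pair lies in exactly three uncovered triples, and $E=\binom{q+1}{2}$. Each of the other $q-4$ triples through the pair lies in exactly one block, and each block through the pair contains two of them. This gives the first design. The second follows from Lemma \ref{lem-blocks}(b) and \eqref{eqn-compl}, and Lemma \ref{lem-weights} gives the remaining assertions.
\end{proof}

\section{Summary and concluding remarks}

Both theorems of Ding and Tang were reduced to the coefficient of $X^2$ in $(X-x)^2(X-y)(X-z)$. On triples, this coefficient never vanishes in characteristic $3$, and it vanishes exactly on geometric progressions with middle term $x$ in characteristic $2$. The rest of the proof is linear algebra and counting.

Ding and Tang report from computer experiments that the code holds no $2$-designs in characteristic $p>3$. For weight $4$, Lemma \ref{lem-key} explains this as well. On a triple $\{1,-1,u\}$ the left side of \eqref{eqn-key} takes only the nonzero values $u-1$, $-u-1$ and $u^2-1$, so the pair $\{1,-1\}$ lies in $(q-1)/2$ blocks. Now choose $y\in U$ with $y\neq\pm1$ and $y^2+4y+1\neq0$, and note that $y\neq-2$ because $(-2)^{q+1}=4\neq1$. Then
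\[
z=-\frac{2y+1}{y+2}=-y(y+2)^{q-1}
\]
lies in $U\setminus\{1,y\}$ and satisfies \eqref{eqn-key} with $x=1$. So the pair $\{1,y\}$ lies in fewer than $(q-1)/2$ blocks, and the blocks do not form a $2$-design.

\begin{thebibliography}{99}

\bibitem{AM} E. F. Assmus Jr., H. F. Mattson Jr., New $5$-designs, J. Combin. Theory 6 (1969) 122--151.

\bibitem{Bluher} A. W. Bluher, On $x^{q+1}+ax+b$, Finite Fields Appl. 10 (2004) 285--305.

\bibitem{DT} C. Ding, C. Tang, Infinite families of near MDS codes holding $t$-designs, IEEE Trans. Inf. Theory 66 (2020) 5419--5428, arXiv:1910.08265.

\bibitem{DL} S. Dodunekov, I. Landgev, On near-MDS codes, J. Geom. 54 (1995) 30--43.

\bibitem{FW} A. Faldum, W. Willems, Codes of small defect, Des. Codes Cryptogr. 10 (1997) 341--350.

\bibitem{HT} C. R. P. Hartmann, K. K. Tzeng, Generalizations of the BCH bound, Inform. Control 20 (1972) 489--498.

\bibitem{LDMTT} Q. Liu, C. Ding, S. Mesnager, C. Tang, V. D. Tonchev, On infinite families of narrow-sense antiprimitive BCH codes admitting $3$-transitive automorphism groups and their consequences, arXiv:2109.09051.

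\bibitem{MW} F. J. MacWilliams, A theorem on the distribution of weights in a systematic code, Bell Syst. Tech. J. 42 (1963) 79--94.

\bibitem{WTD} X. Wang, C. Tang, C. Ding, Infinite families of cyclic and negacyclic codes supporting $3$-designs, arXiv:2207.07262.

\bibitem{WQH} H. Wei, S. Qiang, S. Hong, On almost MDS codes holding $(n-k-1)$-designs and an open problem on Witt design, arXiv:2610.29744.

\bibitem{XWLC} H. Xu, X. Wu, W. Lu, X. Cao, The dual codes of two families of BCH codes, arXiv:2410.15070.

\end{thebibliography}

\end{document}
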